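# Sharp resolvent and bounded transform criteria for unbounded operators on Hilbert C\*-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebhardt and Schmüdgen characterized the operators affiliated with a C\*-algebra by two density conditions on a resolvent, and described graph regular operators by a bounded transform. We sharpen both results. One density condition suffices under a resolvent bound whose rate is optimal. For large classes of separable algebras we determine exactly when it suffices with no bound. We then answer their question whether $(ta_t^{1/2})^*=t^*a_{t^*}^{1/2}$. On a separable Hilbert module $E$, this holds for all graph regular $t$ if and only if $\mathcal K(E)$ has an essential ideal that is a direct sum of homogeneous and elementary algebras. In every other case the "bounded transform" can be unbounded. As a consequence, the type IV C\*-algebras of Akemann and Bice exist, and the separable ones are exactly the antiliminal ones.

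## 1. Introduction

### Known results

Let $A\subseteq B(H)$ be a nondegenerate C\*-algebra and $T$ a closed densely defined operator on $H$. Write $R_\lambda=(T-\lambda)^{-1}$, and write $T\eta A$ if $T$ is affiliated with $A$ in the sense of Woronowicz [W].

**Resolvent criterion** (Gebhardt and Schmüdgen [GS, §5]). *Let $\lambda_0\in\rho(T)$ and $R=R_{\lambda_0}$. Then $T\eta A$ if and only if $R\in M(A)$ and both $RA$ and $R^*A$ are dense in $A$.*

They ask when the second density condition can be omitted. They give one counterexample, and a sufficient condition that we discuss in Remark 3.1. The local-global principle of Pierrot [P] and Kaad and Lesch [KL] reduces regularity to tests in representations, but removes neither condition.

Now let $E$ be a Hilbert module. An operator $t$ on $E$ is *graph regular* if $\mathcal D(t)^\perp=0$ and its graph $\mathcal G(t)$ is orthogonally complemented. Put
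$$a_t=(1+t^*t)^{-1},\qquad b_t=ta_t,\qquad z'_t=ta_t^{1/2},$$
where $z'_t$ has its natural domain. The bounded transform theorem of [GS, §4.5] shows that $z'_t$ is a contraction on $\overline{\mathcal D(t^*t)}$, and that this restriction determines $t$. Two questions about the whole operator $z'_t$ are left open there:

* Is $(z'_t)^*=z'_{t^*}$?
* Is $a_t^{1/2}E$ an essential core for $z'_t$? That is, does the restriction of $z'_t$ to $a_t^{1/2}E$ have the same adjoint as $z'_t$?

I know of no later answer to these questions. They turn out to be connected with two other problems.

First, Bice [B] and Akemann and Bice [AB] showed that the annihilator lattice of a C\*-algebra need not be orthomodular. An algebra is of *type IV* if orthomodularity fails in each of its nonzero \*-annihilators. They ask whether a nonzero type IV algebra exists [AB, Question 8].

Second, Kaad and Skeide [KS] found a nonzero bounded module functional on $\ell^2(C[0,1])$ that vanishes on a submodule with zero orthogonal complement. We call any functional with this property a *Kaad–Skeide functional*. There are none over algebras of compact operators [Fr]. Frank and Ivanescu [FI] analyse the example, construct further ones, and ask under which conditions such functionals exist.

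### New results

Ideals are closed and two-sided unless called right or left ideals. A nonzero C\*-algebra is *elementary* if it is isomorphic to the compact operators on some Hilbert space. It is *homogeneous* if all its irreducible representations have the same finite dimension.

Call an irreducible representation *isolated* if it is nonzero on some elementary ideal. Let $\Omega(A)\subseteq\hat A$ be the set of infinite-dimensional irreducible representations that are not isolated.

**Theorem A.**

1. *Let $A\subseteq B(H)$ be any nondegenerate C\*-algebra, $\lambda_0\in\rho(T)$ and $R=R_{\lambda_0}$. Assume one of the following:*

   * *(a) $\sup_n|\lambda_n|\,\|R_{\lambda_n}\|<\infty$ for some sequence $\lambda_n\in\rho(T)$ with $|\lambda_n|\to\infty$;*
   * *(b) $\pi(A)$ is unital and finite for every non-isolated irreducible representation $\pi$;*
   * *(c) $A$ is unital.*

   *Then*
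   $$T\eta A\iff R\in M(A)\ \text{ and }\ RA\text{ is dense in }A.\tag{$*$}$$

2. *Let $A$ be separable, with a non-isolated irreducible representation $\pi$ such that $\pi(A)$ is not unital. Let $g:[0,\infty)\to[2,\infty)$ be any increasing homeomorphism. Then, in some faithful nondegenerate representation of $A$, there is a closed densely defined $T$ with spectrum in $[1,\infty)$ such that $T^{-1}\in A$, $T^{-1}A$ is dense in $A$, and*
   $$\|(T-\lambda)^{-1}\|\le \frac{g(|\lambda|)}{\operatorname{dist}(\lambda,[0,\infty))}\qquad(\lambda\notin[0,\infty)),$$
   *but $T$ is not affiliated with $A$.*

Condition (a) holds for every generator of a $C_0$-semigroup. Part 2 shows that the bound in (a) cannot be relaxed by any factor tending to infinity.

Say that $A$ has the *one-sided resolvent property* if $(*)$ holds in every faithful nondegenerate representation, for all $T$ and all $\lambda_0\in\rho(T)$.

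**Corollary 1.** *Let $A$ be separable.*

1. *Suppose all unital primitive quotients of $A$ are finite, as happens if $A$ is stable, liminal, or of stable rank one. Then $A$ has the one-sided resolvent property if and only if every non-isolated irreducible representation has unital image.*
2. *If $A$ is simple, it has the property if and only if it is unital or elementary.*
3. *All hereditary subalgebras of $A$ have the property if and only if $\Omega(A)=\emptyset$.*

One case remains undecided here: nonunital algebras for which all non-isolated irreducible images are unital and some are infinite.

For the bounded transform, the classification is complete in the separable case. Call a C\*-algebra *tame* if it has an essential ideal that is a $c_0$-direct sum of homogeneous and elementary algebras.

**Theorem B.** *Let $E$ be a Hilbert module such that $B=\mathcal K(E)$ is separable. The following are equivalent.*

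1. *$B$ is tame. Equivalently, $\Omega(B)$ is nowhere dense in $\hat B$.*
2. *Every graph regular $t$ on $E$ restricts to a regular operator on $IE$ for some essential ideal $I$ of $B$.*
3. *For every graph regular $t$ on $E$ there is a faithful nondegenerate representation of $B$ in which $a_t$ and $a_{t^*}$ are injective.*
4. *$(z'_t)^*=z'_{t^*}$ for every graph regular $t$ on $E$. Equivalently, $a_t^{1/2}E$ is always an essential core for $z'_t$.*
5. *$z'_t$ is bounded for every graph regular $t$ on $E$.*
6. *The lattice of orthogonally closed submodules of $E$ is orthomodular.*

*If these conditions fail, there is an injective $h=h^*\in\mathcal K(E)$ such that the self-adjoint graph regular operator $t=h^{-1}$ violates each of (2)–(5).*

The restriction in (2) is the operator with graph $\mathcal G(t)\cap(IE\oplus IE)$. Condition (3) says that $t$ is faithfully realized by a closed densely defined Hilbert space operator, as in [GS, §4.2].

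Thus, for $E=A$, both questions of [GS] have a positive answer for the Toeplitz algebra. Both have a negative answer for the C\*-algebra of the Heisenberg group and for every separable simple nonelementary algebra.

**Corollary 2.** *A separable C\*-algebra is of type IV if and only if it is antiliminal. In particular, the CAR algebra is of type IV.*

**Corollary 3.** *For a separable C\*-algebra $A$ the following are equivalent.*

1. *The closed sum of the elementary ideals of $A$ is essential.*
2. *No Hilbert $A$-module carries a Kaad–Skeide functional.*
3. *$\ell^2(A)$ carries no Kaad–Skeide functional.*
4. *$(z'_t)^*=z'_{t^*}$ for every graph regular $t$ on $\ell^2(A)$.*

The main work is the construction in §4. It borrows from [KS] the idea of using the graph of a bounded module map with singularities at a dense set of points. The new steps are to carry this out inside any separable algebra that is not tame, with mutually orthogonal pieces, and to control the orthogonal complement in the whole algebra.

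## 2. Standard facts

Nondegenerate representations are extended to multiplier algebras without change of notation.

We view a C\*-algebra $B$ as a Hilbert module with $\langle x,y\rangle=x^*y$. Its closed submodules are the closed right ideals $Y$, and $\operatorname{her}(Y)=Y\cap Y^*$ is the corresponding hereditary subalgebra. If $\pi$ is irreducible and $\pi(Y)\ne0$, then $\operatorname{her}(Y)$ acts irreducibly on the closed span of $\pi(Y)H_\pi$. So Kadison's transitivity theorem applies there.

**(F1)** For $x\in M(B)$, the set $xB$ is dense if and only if $\pi(x^*)$ is injective for every irreducible $\pi$. This holds because every proper closed left ideal lies in the left kernel of a pure state [D, §2.9].

**(F2)** If $B$ is separable and $\varphi$ is a pure state, there is a positive contraction $y_0\in B$ such that $\varphi$ is the only state vanishing at $y_0$. Indeed, let $L$ be the left kernel of $\varphi$, and take $y_0$ strictly positive in $L\cap L^*$. A state vanishing at $y_0$ vanishes on $L+L^*=\ker\varphi$ [D, §2.9].

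**(F3)** (Excision [AAP].) Let $\pi$ be irreducible, $\eta\in H_\pi$ a unit vector, $d\in B$ and $\varepsilon>0$. There is a positive contraction $e\in B$ with $\pi(e)\eta=\eta$ and $\|de\|\le\|\pi(d)\eta\|+\varepsilon$.

**(F4)** A separable C\*-algebra with exactly one irreducible representation up to equivalence is elementary [R]. A nonzero projection $q\in B$ with $qBq=\mathbb Cq$ generates an elementary ideal.

**(F5)** For separable $B$, the spectrum $\hat B$ is a second countable Baire space, and each set $\{\pi:\dim\pi\le n\}$ is closed [D, Chapter 3]. A homogeneous algebra is the algebra of $C_0$-sections of a locally trivial $M_n$-bundle over a locally compact Hausdorff space [Fe].

## 3. The resolvent criterion

### Proof of Theorem A(1)

Suppose that $R\in M(A)$ and $RA$ is dense. By the criterion of [GS] and (F1), it suffices to show that $\pi(R)$ is injective for every irreducible $\pi$. We already know that $\pi(R)$ has dense range.

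(a) We use the classical argument for pseudo-resolvents [Y, VIII.4]. Since $M(A)$ is closed under taking inverses in $B(H)$,
$$R_\lambda=(1-(\lambda-\lambda_0)R)^{-1}R\in M(A)\qquad(\lambda\in\rho(T)).$$
In particular, $\ker\pi(R)\subseteq\ker\pi(R_\lambda)$. The operators $C_n=(\lambda_0-\lambda_n)R_{\lambda_n}$ are uniformly bounded, and $C_nR=R-R_{\lambda_n}\to R$ in norm. Hence $\pi(C_n)\to1$ strongly, so $\ker\pi(R)=0$.

(b) Suppose $\pi$ is nonzero on an elementary ideal $K$. The representation of $M(A)$ on $\overline{KH}$ is a multiple of $\pi$. Since $R$ is injective on $H$, so is $\pi(R)$.

For any other $\pi$, the algebra $\pi(A)$ is unital and finite, and it contains $\pi(R)$. Density of $\pi(R)\pi(A)$ makes $\pi(R)$ right invertible. Finiteness makes it invertible.

(c) Here $R$ is right invertible in $A$ and injective on $H$, so it is invertible. ∎

### Proof of Theorem A(2)

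Represent $A$ on $H=\bigoplus H_\rho$, summing over all classes of irreducible representations $\rho\not\cong\pi$. This representation is faithful. Otherwise its kernel would have the restriction of $\pi$ as its only irreducible representation, and $\pi$ would be isolated by (F4).

Let $h\in A$ be a strictly positive contraction. Then $\pi(h)$ is injective. It is not invertible, because $\pi(A)$ is not unital. Choose $\xi\in H_\pi$ outside the range of $\pi(h)$.

Define an increasing homeomorphism $f$ of $[0,1]$ by
$$f(0)=0,\qquad f\bigl(4/g(r)^2\bigr)=\frac1{1+r}\quad(r\ge0).$$
Apply (F2) to the pure state given by the normalization of $\pi(f(h))\xi$. This gives $y_0$. Put
$$y=f(h)\,y_0\,f(h),\qquad x=hy.$$

Both $h$ and $f(h)$ are injective in every irreducible representation. So $\ker\pi(y)=\mathbb C\xi$, and $\rho(y)$ is injective for $\rho\not\cong\pi$. Hence $\rho(x)$ and $\rho(x^*)$ are injective for $\rho\not\cong\pi$, and $T=x^{-1}$ is closed and densely defined on $H$.

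The operator $\pi(x^*)=\pi(y)\pi(h)$ is injective by the choice of $\xi$, whereas $\pi(x)\xi=0$. By (F1), $xA$ is dense and $x^*A$ is not. By the criterion of [GS], $T$ is not affiliated with $A$.

It remains to estimate the resolvent. Put $k=h^{1/2}yh^{1/2}$, a positive contraction. The nonzero spectra of $x$ and $k$ agree, so the spectrum of $T$ lies in $[1,\infty)$.

Let $\lambda\notin[0,\infty)$ and $d=\operatorname{dist}(\lambda,[0,\infty))$. Then
$$R_\lambda=x(1-\lambda x)^{-1}=h^{1/2}(1-\lambda k)^{-1}h^{1/2}y.$$
The spectral theorem gives
$$\|(1-\lambda k)^{-1}k\|\le 1/d,\qquad \|(1-\lambda k)^{-1}\|\le|\lambda|/d.$$
Let $\delta=4/g(|\lambda|)^2$, and let $e\in B(H)$ be the spectral projection of $h$ for $[\delta,1]$. Then
$$h^{1/2}ye=k\,(h^{-1/2}e),\qquad \|h^{-1/2}e\|\le\delta^{-1/2},\qquad \|y(1-e)\|\le f(\delta).$$
Therefore
$$\|R_\lambda\|\le\|R_\lambda e\|+\|R_\lambda(1-e)\|\le\frac{\delta^{-1/2}+|\lambda|f(\delta)}{d}\le\frac{g(|\lambda|)/2+1}{d}\le\frac{g(|\lambda|)}d.\qquad∎$$

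**Remark 3.1.** A proposition in [GS, §5] drops the second density condition when $T^{-1}$ is a limit of invertible elements of $A$. Read literally, this requires $A$ to be unital and is contained in (c). It does not extend to limits of invertible elements of $M(A)$, since in our example $T^{-1}=\lim_{\varepsilon\downarrow0}(h+\varepsilon)(y+\varepsilon)$.

### Proof of Corollary 1

Parts 1 and 2 follow at once from Theorem A.

For part 3, let $C\subseteq A$ be hereditary. Its irreducible representations are the nondegenerate parts $\pi_C$ of the restrictions of those $\pi\in\hat A$ with $\pi(C)\neq0$.

We claim that $\pi_C$ is isolated if and only if $\pi$ is. If $\pi$ is nonzero on an elementary ideal $K$ of $A$, then it is nonzero on $CKC$, which lies in the elementary ideal $C\cap K$ of $C$. Conversely, a minimal projection in an elementary ideal of $C$ generates an elementary ideal of $A$ by (F4). This proves the claim.

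If $\Omega(A)=\emptyset$, every such $C$ therefore satisfies (b).

If $\pi\in\Omega(A)$, then $\pi(A)$ is infinite-dimensional. So there is $c\in A_+$ such that $0$ is an accumulation point of the spectrum of $\pi(c)$. For $C=\overline{cAc}$, the image $\pi(C)$ is not unital, and Theorem A(2) applies to $C$. ∎

## 4. The main construction

Call a nonzero separable C\*-algebra *wild* if it has no homogeneous or elementary ideal.

**Lemma 4.1.** *Let $B$ be separable. If $B$ is tame, then $\Omega(B)$ is nowhere dense. If $B$ is not tame, it has a wild ideal. For every wild ideal $I$, the set $\Omega(B)\cap\hat I$ is dense in $\hat I$.*

*Proof.* The essential ideal in the definition of tameness gives a dense open subset of $\hat B$ disjoint from $\Omega(B)$.

For general $B$, take a maximal family of mutually orthogonal homogeneous or elementary ideals. The annihilator of its sum is zero or wild. If it is zero, $B$ is tame.

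Let $I$ be a wild ideal. Suppose that $\{\pi\in\hat I:\dim\pi\le n\}$ contained a nonempty open set. The representations of maximal dimension in that open set would form an open set, and so would define a homogeneous ideal of $I$. This is impossible. By (F5), the infinite-dimensional representations are therefore dense in $\hat I$.

None of them is isolated. Indeed, if an irreducible representation is nonzero on $I$ and on an elementary ideal $K$, then $I\cap K\ne0$, so $K\subseteq I$. ∎

**Proposition 4.2.** *Let $B$ be separable and not tame. There are closed right ideals $P\perp Q$ with $(P+Q)^\perp=0$, and elements $p_l\in Q^\perp$ and $q_l\in P^\perp$ of norm one, such that $\|p_l-q_l\|\to0$.*

It suffices to prove this for wild $B$. Indeed, let $P,Q,p_l,q_l$ be given inside a wild ideal $I$, and replace $P$ by $P+I^\perp$. If $r\in B$ is orthogonal to $P+I^\perp+Q$, then $rI\subseteq I$ is orthogonal to $P+Q$. So $rI=0$. Then $r\in I^\perp$, and hence $r=0$.

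**For the rest of this section, $B$ is wild.** By Lemma 4.1 and (F5), there is a faithful representation $\sigma=\bigoplus_n\pi_n$ on a separable space $H=\bigoplus_n H_n$, with each $\pi_n$ irreducible and infinite-dimensional.

For a right ideal $Y$, let $[Y]_n$ be the closed span of $\pi_n(Y)H_n$, and let $[Y]=\bigoplus_n[Y]_n$. Orthogonal right ideals give orthogonal subspaces. Call $Y$ *large* if every $[Y]_n$ is infinite-dimensional.

We use two operations on a closed right ideal $Y$.

*Cutting.* Let $c\in\operatorname{her}(Y)_+$, and suppose $\lambda>0$ is not an eigenvalue of $\sigma(c)$. This excludes only countably many $\lambda$. Put
$$Y'=\overline{(c-\lambda)_+B},\qquad Y''=\overline{(\lambda-c)_+Y}.$$
These are orthogonal closed right ideals inside $Y$. By the spectral theorem, $[Y']\oplus[Y'']=[Y]$.

*Square-zero elements.* Let $Y$ be large and $\zeta\in[Y]_n$ a unit vector. Then there is $v\in\operatorname{her}(Y)$ with
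$$v^2=0,\qquad \sigma(v^*v)\zeta=\zeta.\tag{1}$$
To see this, choose a unit vector $\zeta'\perp\zeta$ in $[Y]_n$. By Kadison transitivity there are self-adjoint $d,w\in\operatorname{her}(Y)$ such that $\pi_n(d)\zeta=\zeta$, $\pi_n(d)\zeta'=-\zeta'$, and $\pi_n(w)$ interchanges $\zeta$ and $\zeta'$. Take $v=d_-wd_+$.

**Lemma 4.3.** *There are mutually orthogonal large closed right ideals $Y_1,Y_2,\dots$ with $\bigoplus_j[Y_j]=H$.*

*Proof.* Choose a total sequence of vectors $\zeta_i\in H_{n(i)}$ in which every index $n$ occurs infinitely often as $n(i)$. Start with the large right ideal $V_0=B$.

Suppose $V_{i-1}$ is large. Choose a unit vector $\zeta\in[V_{i-1}]_{n(i)}$ such that the projection of $\zeta_i$ onto $[V_{i-1}]$ is a multiple of $\zeta$. Take $v\in\operatorname{her}(V_{i-1})$ as in (1). Cut $V_{i-1}$ with $c=v^*v$ at an admissible $\lambda\in(0,1)$, and put $Z_i=V_{i-1}'$ and $V_i=V_{i-1}''$. Then $\zeta\in[Z_i]_{n(i)}$.

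Since $cv=0$, we have $v\in V_i$. The closures of the ranges of $\pi_n(v^*)$ and $\pi_n(v)$ have the same dimension. Hence $\dim[Z_i]_n\le\dim[V_i]_n$ for every $n$. The sum of these dimensions is infinite, so $V_i$ is large and the induction continues.

By construction, $\zeta_i\in[Z_1]\oplus\dots\oplus[Z_i]$. So $\bigoplus_i[Z_i]=H$. Partition the indices into infinitely many sets, each containing infinitely many $i$ with $n(i)=n$ for every $n$. The corresponding closed sums of the $Z_i$ are the required $Y_j$. ∎

**Lemma 4.4.** *Let $Y$ be a closed right ideal and $\xi\in[Y]_n$ a unit vector. There are mutually orthogonal nonzero closed right ideals $G_1,G_2,\ldots\subseteq Y$ such that, for any $v_i\in G_i$ of norm one,*
$$\liminf_{i\to\infty}\|a\,v_iv_i^*\|\ge\|\sigma(a)\xi\|\qquad(a\in B).$$

*Proof.* Let $\varphi$ be the pure state given by $\xi$, and take $y_0$ as in (F2). By Kadison transitivity there is a positive contraction $e\in\operatorname{her}(Y)$ with $\sigma(e)\xi=\xi$. Then $c=e(1-y_0)e$ is a positive contraction in $\operatorname{her}(Y)$, and $\varphi(c)=1$.

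Let $\psi$ be a positive functional with $\|\psi\|\le1$ and $\psi(c)=1$. Then $\psi$ is a state and $\psi(e^2)=1$, so $e$ fixes its GNS vector. Hence $\psi(y_0)=0$, and $\psi=\varphi$. By weak\* compactness, any sequence of states with $\psi_i(c)\to1$ converges weak\* to $\varphi$.

The point $1$ is not isolated in the spectrum of $c$. Otherwise its spectral projection $q$ would lie in $B$, and $qBq$ would have only one state. By (F4), $B$ would then have an elementary ideal.

Choose disjoint open intervals $J_i\subseteq(0,1)$ that meet the spectrum of $c$ and satisfy $\inf J_i\to1$. Let $f_i$ be continuous and nonzero exactly on $J_i$. Put $G_i=\overline{f_i(c)B}$.

Given $v_i\in G_i$ of norm one, choose a state $\psi_i$ with $\psi_i(v_iv_i^*)=1$. Its GNS vector is fixed by $v_iv_i^*$, so it lies in the spectral subspace of $c$ for $J_i$. Thus $\psi_i(c)\to1$, and
$$\|av_iv_i^*\|^2\ge\psi_i(a^*a)\longrightarrow\varphi(a^*a)=\|\sigma(a)\xi\|^2.\qquad∎$$

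### Proof of Proposition 4.2

Relabel the right ideals of Lemma 4.3 as $X_l$ $(l\ge1)$ and $N_{k,i}$ $(k,i\ge1)$. Let $X$ be the closed sum of the $X_l$, and let $N$ be the *algebraic* sum of the $N_{k,i}$. Then
$$X\perp N,\qquad [X]\oplus[N]=H.\tag{2}$$

**Step 1: two right ideals in $X$.** Fix $l$. Take a nonzero $v\in\operatorname{her}(X_l)$ with $v^2=0$. Cut $X_l$ with $c=|v|+|v^*|$ at an admissible $\lambda\in(0,\|v\|)$. Since $|v|\,|v^*|=0$, we have $X_l'=D_l\oplus\tilde D_l$, where
$$D_l=\overline{(|v|-\lambda)_+B}\neq0,\qquad \tilde D_l=\overline{(|v^*|-\lambda)_+B}.$$
The partial isometry in the polar decomposition of $v$ in $B^{**}$ gives, by left multiplication, a unitary module map $U_l:D_l\to\tilde D_l$.

Replace $X_l$ by $D_l\oplus\tilde D_l\oplus X_l''$, and shrink $X$ accordingly. Property (2) is preserved. Define closed right ideals in $X$ by
$$X_+=\overline{\sum_l(\tilde D_l+X_l'')},\qquad X_-=\overline{\sum_l\{\cos(1/l)\,U_ld-\sin(1/l)\,d:\ d\in D_l\}}.$$
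Then $X_++X_-$ is dense in $X$.

Choose $q_l\in D_l$ of norm one, and put $p_l=\cos(1/l)\,q_l+\sin(1/l)\,U_lq_l$. These elements of $X$ have norm one and satisfy
$$q_l\perp X_+,\qquad p_l\perp X_-,\qquad\|p_l-q_l\|\le1/l.\tag{3}$$

**Step 2: a module map $S:N\to X$.** Choose unit vectors $\xi_k$, each lying in some $H_n$, as follows. Those with $k$ even form a total subset of $[X_+]$, and those with $k$ odd form a total subset of $[X_-]$. Together they are total in $[X]$.

Apply Lemma 4.4 to $\xi_k$, with $Y=X_+$ for even $k$ and $Y=X_-$ for odd $k$. This gives right ideals $G_{k,i}$.

There is an element $v_{k,i}$ of norm one with
$$v_{k,i}\in G_{k,i},\qquad v_{k,i}^*\in N_{k,i}.$$
Indeed, take $g\in G_{k,i}$ and $n$ with $\pi_n(g)\ne0$. Since $N_{k,i}$ is large, it contains some $\nu$ with $\pi_n(\nu)\ne0$. By irreducibility, $ga\nu^*\ne0$ for some $a\in B$. Normalize this element.

Put $\varepsilon_k=2^{-k-1}$, and define
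$$S\nu=\varepsilon_kv_{k,i}\,\nu\qquad(\nu\in N_{k,i}).$$
As a map $N_{k,i}\to X$, this has the adjoint $x\mapsto\varepsilon_kv_{k,i}^*x$.

For fixed $k$ the $G_{k,i}$ are mutually orthogonal, so $S$ has norm at most $\varepsilon_k$ on $\sum_iN_{k,i}$. Hence, on every finite sum of the $N_{k,i}$, the map $S$ is adjointable with norm at most $\sum_k\varepsilon_k=1/2$. It follows that
$$\langle S\nu,S\nu\rangle\le\tfrac14\langle\nu,\nu\rangle\qquad(\nu\in N).\tag{4}$$

**Step 3: completing $S$ to an isometry.** Enumerate the pairs $(k,i)$. Let $N^{(m)}$ be the sum of the first $m$ summands of $N$, and let $S_m=S|_{N^{(m)}}$. Put $\Gamma_m=1-S_m^*S_m\ge3/4$.

We construct invertible $L_m\in\mathcal L(N^{(m)})$ with $L_m^*L_m=\Gamma_m$ by Cholesky factorization. Put $L_1=\Gamma_1^{1/2}$. For $m>1$, write $\Gamma_m$ in block form and define $L_m$ by
$$\Gamma_m=\begin{pmatrix}\Gamma_{m-1}&\beta\\ \beta^*&\gamma\end{pmatrix},\qquad
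L_m=\begin{pmatrix}L_{m-1}&(L_{m-1}^*)^{-1}\beta\\0&(\gamma-\beta^*\Gamma_{m-1}^{-1}\beta)^{1/2}\end{pmatrix}.$$
The Schur complement $\gamma-\beta^*\Gamma_{m-1}^{-1}\beta$ is positive and invertible, because $\Gamma_m$ is. So $L_m$ is invertible, satisfies $L_m^*L_m=\Gamma_m$, and extends $L_{m-1}$.

The $L_m$ define a module bijection $L:N\to N$. Put $W=S+L:N\to B$. Since $X\perp N$, we have
$$\langle W\nu,W\nu'\rangle=\langle\nu,\nu'\rangle,\qquad \langle x,W\nu\rangle=\langle x,S\nu\rangle\quad(x\in X),\qquad X+WN=X+N.\tag{5}$$

Let $P$ be the closed sum of the $WN_{k,i}$ with $k$ even, and $Q$ the closed sum of those with $k$ odd. By (5), $P\perp Q$. By (3) and (5), $q_l\in P^\perp$ and $p_l\in Q^\perp$.

**Step 4: $(P+Q)^\perp=0$.** Let $r\in B$ be orthogonal to $WN$. Fix $n$ and a unit vector $\eta\in H_n$. Since $\sigma$ is faithful, it suffices to show that $\sigma(r)\eta=0$.

By (2), (5) and irreducibility, $\sigma(X+WN)\eta$ is dense in $H_n$. Choose $x_m\in X$ and $\nu_m\in N$ such that
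$$d_m=r-x_m-W\nu_m\quad\text{satisfies}\quad\|\sigma(d_m)\eta\|\le1/m.$$

For $x\in X$ and $\nu\in N$, (4) and (5) give
$$|\langle\sigma(x)\eta,\sigma(W\nu)\eta\rangle|\le\tfrac12\|\sigma(x)\eta\|\,\|\sigma(W\nu)\eta\|.$$
Hence
$$\|\sigma(x+W\nu)\eta\|^2\ge\tfrac12\bigl(\|\sigma(x)\eta\|^2+\|\sigma(W\nu)\eta\|^2\bigr).$$
Applied to differences, this shows that $\sigma(x_m)\eta$ converges to some $\alpha\in[X]$. We claim that $\alpha=0$.

Fix $k$ and $m$. By (F3) there is a positive contraction $e$ with $\sigma(e)\eta=\eta$ and $\|d_me\|\le2/m$. The elements $w_i=W(v_{k,i}^*)$ have norm one and are orthogonal to $r$. For large $i$ they are also orthogonal to $W\nu_m$, because $\nu_m$ has only finitely many nonzero components. For such $i$, (5) gives
$$d_m^*w_i=-x_m^*w_i=-\varepsilon_k\,x_m^*v_{k,i}v_{k,i}^*.$$
Therefore
$$\varepsilon_k\|e\,x_m^*v_{k,i}v_{k,i}^*\|=\|e\,d_m^*w_i\|\le2/m.$$
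Let $i\to\infty$ and apply Lemma 4.4 with $a=ex_m^*$. We obtain
$$\frac2m\ \ge\ \varepsilon_k\|\sigma(ex_m^*)\xi_k\|\ \ge\ \varepsilon_k|\langle\eta,\sigma(ex_m^*)\xi_k\rangle|\ =\ \varepsilon_k|\langle\sigma(x_m)\eta,\xi_k\rangle|.$$
Letting $m\to\infty$ gives $\alpha\perp\xi_k$. The $\xi_k$ are total in $[X]$, so $\alpha=0$.

Consequently $\sigma(r)\eta=\lim_m\sigma(W\nu_m)\eta$. Each vector $\sigma(W\nu_m)\eta$ is orthogonal to $\sigma(r)\eta$, because $r^*W\nu_m=0$. Hence $\sigma(r)\eta=0$. ∎

## 5. Proof of Theorem B

We identify $\mathcal L(E)$ with $M(B)$, and write $\theta_{x,y}$ for the operator $e\mapsto x\langle y,e\rangle$.

We use the following theorem from [GS, §4.2]. The map $t\mapsto(a,a_*,b)=(a_t,a_{t^*},b_t)$ is a bijection from the graph regular operators on $E$ onto the triples in $\mathcal L(E)$ such that $a,a_*$ are positive and injective and
$$b^*b=a-a^2,\qquad bb^*=a_*-a_*^2,\qquad ba=a_*b.$$
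The triple of $t^*$ is $(a_*,a,b^*)$, and $\mathcal G(t)=\{(x,y):bx=a_*y\}$.

It follows that $bf(a)=f(a_*)b$ for continuous $f$. A pair $(x,y)$ lies in $\mathcal G(z'_t)$ exactly when $ba^{1/2}x=a_*y$. Cancelling the injective operator $a_*^{1/2}$, and arguing likewise for $t^*$, gives
$$\mathcal G(z'_t)=\{(x,y):bx=a_*^{1/2}y\},\qquad \mathcal G(z'_{t^*})=\{(u,v):b^*u=a^{1/2}v\}.\tag{6}$$

The restriction of $z'_t$ to $a^{1/2}E$ is the map $a^{1/2}x\mapsto bx$. By (6), its adjoint is $z'_{t^*}$. So the two formulations of condition (4) are equivalent, and we always have
$$(z'_t)^*\subseteq z'_{t^*}.\tag{7}$$
The two formulations of condition (1) are equivalent by Lemma 4.1.

We need three more observations.

*Restrictions.* Let $I$ be an ideal of $B$. The closed submodule $IE$ is invariant under $\mathcal L(E)$. The restricted triple defines a graph regular operator $t_I$ on $IE$, whose graph is $\mathcal G(t)\cap(IE\oplus IE)$. Moreover,
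$$t_I\text{ is regular}\iff aI\text{ and }a_*I\text{ are dense in }I.\tag{8}$$
Indeed, $I$ is the closed span of the $\theta_{x,y}$ with $x,y\in IE$. So the right side says that $\mathcal D(t_I^*t_I)=aIE$ and $\mathcal D(t_It_I^*)=a_*IE$ are dense in $IE$. This implies regularity by definition. The converse is a standard property of regular operators [L, Chapter 9].

*Inverses.* Let $h=h^*\in\mathcal L(E)$ be injective. Then $t=h^{-1}$ is self-adjoint and graph regular [GS, §4.3]. With $c=(1+h^2)^{-1/2}$, its triple is $(h^2c^2,h^2c^2,hc^2)$. By (6), $\mathcal G(z'_t)=\{(x,y):hcx=|h|y\}$. In particular,
$$z'_t\bigl(c^{-1}(p-q)\bigr)=p+q\qquad(p\in\ker h_-,\ q\in\ker h_+).\tag{9}$$

*Orthomodularity.* By a standard form of the orthomodular law, condition (6) means the following: if $M\subseteq M'$ are orthogonally closed and $M'\cap M^\perp=0$, then $M=M'$. This is equivalent to:

**(OM)** If $P\perp Q$ are closed submodules with $(P+Q)^\perp=0$, then $P^\perp\perp Q^\perp$.

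For one direction take $M=P^{\perp\perp}$ and $M'=Q^\perp$. For the other take $P=M$ and $Q=M'^\perp$.

We now prove the implications between the conditions of Theorem B.

**(1)⇒(2).** Let $\bigoplus_jI_j$ be an essential ideal of $B$ with each $I_j$ homogeneous or elementary. The operators $a$ and $a_*$ act injectively on each $I_j$.

If $I_j$ is elementary, they are injective positive operators on the underlying Hilbert space. So $aI_j$ and $a_*I_j$ are dense in $I_j$. Put $I_j'=I_j$.

If $I_j$ is homogeneous, then $a$ acts as a bounded continuous section of the bundle in (F5). We claim that the open set on which this section is invertible is dense. Otherwise, by lower semicontinuity of rank, there would be a nonempty open set on which it is singular and has constant rank. Its kernel projection is continuous there. Multiplying this projection by a bump function would give a nonzero element of $I_j$ annihilated by $a$, a contradiction.

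The same holds for $a_*$. Let $I_j'$ be the ideal corresponding to the dense open set where both sections are invertible. Then $aI_j'$ and $a_*I_j'$ contain all sections with compact support in that set, so they are dense in $I_j'$.

The ideal $I=\bigoplus_jI_j'$ is essential in $B$, and $t_I$ is regular by (8).

**(2)⇒(3).** Extend a faithful nondegenerate representation of $I$ to $B$. The extension is faithful because $I$ is essential. By (8), the positive operators $a$ and $a_*$ have dense range in it, so they are injective.

**(3)⇒(4).** Let $(x,y)\in\mathcal G(z'_t)$ and $(u,v)\in\mathcal G(z'_{t^*})$. By (7), it suffices to show that $\Delta=\langle y,u\rangle-\langle x,v\rangle$ vanishes.

Put $g_n(s)=s^{1/2}/(s+1/n)$ and $f_n(s)=s^{1/2}g_n(s)$. Formula (6) gives
$$\langle y,f_n(a_*)u\rangle=\langle bx,g_n(a_*)u\rangle=\langle x,g_n(a)b^*u\rangle=\langle x,f_n(a)v\rangle.$$
Hence, for all $e,e'\in E$,
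$$\theta_{e,y}\,f_n(a_*)\,\theta_{u,e'}=\theta_{e,x}\,f_n(a)\,\theta_{v,e'}.$$
In the given faithful representation, $f_n(a)$ and $f_n(a_*)$ tend strongly to $1$. So $\theta_{e\Delta,e'}=0$ for all $e,e'$, and therefore $E\Delta=0$. Since $\Delta^*$ is a difference of inner products, $\Delta^*\Delta=0$.

**(4)⇒(5).** Let $(x,y)\in\mathcal G(z'_t)$. Then
$$a^{1/2}b^*y=b^*a_*^{1/2}y=b^*bx=a(1-a)x,$$
so $b^*y=a^{1/2}(1-a)x$. By formula (6), $z'_{t^*}y=(1-a)x$. Condition (4) now gives
$$\langle y,y\rangle=\langle x,(1-a)x\rangle\le\langle x,x\rangle.$$

The last three implications hold for each $t$ separately.

**(4)⇒(6).** Let $P,Q$ be as in (OM). The closed span of $\{\theta_{x,y}:x,y\in P\}$ is a separable C\*-subalgebra of $B$. A strictly positive element $h_+$ of it has kernel $P^\perp$ on $E$. Choose $h_-$ likewise for $Q$. Then $h_+h_-=0$, and $h=h_+-h_-$ is injective.

For $t=h^{-1}$, condition (4) says that $z'_t$ is self-adjoint. Let $p\in Q^\perp$ and $q\in P^\perp$. By (9), $z'_tc^{-1}p=p$ and $z'_tc^{-1}q=-q$. Hence
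$$\langle p,c^{-1}q\rangle=-\langle c^{-1}p,q\rangle=-\langle p,c^{-1}q\rangle,$$
so $\langle p,c^{-1}q\rangle=0$. Since $c^{-1}$ maps $P^\perp=\ker h_+$ onto itself, (OM) follows.

**If (1) fails, then (2)–(6) all fail.** Take $P,Q,p_l,q_l$ in $B$ from Proposition 4.2. Let $h_+$ and $h_-$ be strictly positive elements of $\operatorname{her}(P)$ and $\operatorname{her}(Q)$, and put $h=h_+-h_-$.

If $r\in B$ and $hr=0$, then $r\in(P+Q)^\perp=0$. Taking $r=\theta_{x,x}$ shows that $h$ is injective on $E$.

Choose $e_l\in E$ of norm one with $\|p_le_l\|\ge1/2$. Then
$$p_le_l\in\ker h_-,\qquad q_le_l\in\ker h_+,\qquad\|p_le_l-q_le_l\|\to0.$$
By (9), $z'_t$ is unbounded for $t=h^{-1}$. So this $t$ violates condition (5), and hence also conditions (2), (3) and (4).

Finally, $p_le_l$ and $q_le_l$ are not orthogonal for large $l$. So (OM) fails for the submodules $\overline{h_+E}$ and $\overline{h_-E}$. This completes the proof of Theorem B. ∎

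Separability cannot be dropped from Theorem B. If $E=B$ is a II$_1$ factor, the lattice in condition (6) is the projection lattice. It is orthomodular, but $B$ is not tame.

## 6. Proofs of Corollaries 2 and 3

**Proof of Corollary 2.** For any C\*-algebra $C$, the map $Y\mapsto\operatorname{her}(Y)$ identifies the ortholattice of orthogonally closed right ideals with the ortholattice of \*-annihilators of [AB]. Recall that $A$ is antiliminal if and only if it has no nonzero abelian hereditary subalgebra.

Let $A$ be antiliminal and $C$ a nonzero \*-annihilator. Every homogeneous or elementary algebra contains a nonzero abelian hereditary subalgebra, so $C$ is wild. By Theorem B with $E=C$, the annihilator lattice of $C$ is not orthomodular. Thus $A$ is of type IV.

Conversely, let $D\subseteq A$ be a nonzero abelian hereditary subalgebra. Take $d\in D_+$ of norm one, and put $s=(\frac12-d)_+$ in the unitization. The right ideal
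$$Y=(sA)^\perp=\{r\in A:sr=0\}$$
is orthogonally closed and contains $(d-\frac12)_+\ne0$.

Put $f=1-2s=\min(2d,1)\in D$. Every $x\in\operatorname{her}(Y)$ satisfies $x=fxf\in D$. So $\operatorname{her}(Y)$ is a nonzero abelian \*-annihilator. It is tame, so its annihilator lattice is orthomodular, and $A$ is not of type IV. ∎

**Proof of Corollary 3.** The algebra $\mathcal K(\ell^2(A))=A\otimes\mathcal K$ has no homogeneous ideals. Its elementary ideals are the stabilizations of the elementary ideals of $A$. So it is tame exactly when (1) holds, and (1)⇔(4) by Theorem B.

(1)⇒(2). Let $J$ be the closed sum of the elementary ideals. Let $F$ be a Hilbert $A$-module, and let $\tau:F\to A$ be a bounded module map vanishing on a submodule $M$ with $M^\perp=0$.

Since $J$ is essential, the closed span of $MJ$ has zero orthogonal complement in the Hilbert $J$-module $FJ$. Every closed submodule of a Hilbert module over an algebra of compact operators is orthogonally complemented [M]. So this closed span equals $FJ$. Hence $\tau(F)J=0$, and $\tau=0$.

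(2)⇒(3) is trivial.

(3)⇒(1). Suppose (1) fails. By Theorem B there are $P,Q\subseteq\ell^2(A)$ violating (OM). Put $F=Q^\perp$. Then $P$ has zero orthogonal complement in $F$, and some $q\in P^\perp$ is not orthogonal to $F$.

The map $(x,y)\mapsto\langle q,x\rangle$ on $F\oplus\ell^2(A)$ is nonzero and vanishes on $P\oplus\ell^2(A)$. It is therefore a Kaad–Skeide functional. Since $F$ is separable, Kasparov's stabilization theorem [L, Chapter 6] gives $F\oplus\ell^2(A)\cong\ell^2(A)$. So (3) fails. ∎
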